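\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{arXiv:\,#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}

\title{A short proof that $2$-large sets are sets of Bohr recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given real numbers $\alpha_1,\ldots,\alpha_d$, we write down a $2$-coloring
of $\N$ in which the common difference $s$ of any long monochromatic
arithmetic progression has every $\alpha_j s$ close to an integer. This
reproves Alweiss's theorem that $2$-large sets are sets of Bohr recurrence.
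The earlier proofs follow a line through a colored $d$-dimensional torus.
Ours examines each coordinate separately, and comes down to the inequality
$\frac13+\frac19+\cdots+\frac1{3^d}<\frac12$.
\end{abstract}

\section{Introduction}

By van der Waerden's theorem \cite{vdw}, however $\N$ is split into finitely
many color classes, one class contains arithmetic progressions of every finite
length. Brown, Graham, and Landman \cite{bgl} asked which restrictions on the
common difference this theorem can survive.

\begin{definition}[Large and $2$-Large Sets \cite{bgl}]
A set $S\subseteq\N$ is \emph{$r$-large} if, for every $r$-coloring of $\N$
and every $k$, some progression $a,a+s,\ldots,a+ks$ with $s\in S$ is
monochromatic. It is \emph{large} if it is $r$-large for every $r$.
\end{definition}

The most basic obstacle to largeness comes from rotations. Write $\T=\R/\Z$,
and let $\|x\|$ be the distance from $x$ to the nearest integer.

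\begin{definition}[Bohr recurrence]
We call $S\subseteq\N$ a set of \emph{Bohr recurrence} if
$\inf_{s\in S}\max_{j}\|\alpha_j s\|=0$ for every finite list
$\alpha_1,\ldots,\alpha_d$ of real numbers.
\end{definition}

Every large set has this property, as one sees by cutting $\T^d$ into small
boxes and coloring $n$ by the box containing $(\alpha_1n,\ldots,\alpha_dn)$.
That argument spends many colors. Host, Kra, and Maass \cite[Lemma~7.4]{kra}
and Farhangi and Grytczuk \cite{sohail} showed that two colors are enough
when $d=1$, and Alweiss \cite{alweiss} showed that they are enough for all
$d$. The purpose of this note is to give a simpler proof of his theorem.

\begin{theorem}[Main Theorem \cite{alweiss}]\label{thm:main}
Let $\alpha_1,\ldots,\alpha_d\in\R$ and $\eps>0$. If $S\subseteq\N$ satisfies
$\max_j\|\alpha_j s\|>\eps$ for all $s\in S$, then $S$ is not $2$-large.
\end{theorem}

We will prove it in the following equivalent form.

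\begin{theorem}[Main Theorem, contrapositive]\label{thm:clean}
Every $2$-large set is a set of Bohr recurrence.
\end{theorem}

We know of two earlier proofs. The original one \cite{alweiss} colors the
cells of a torus at random. Alweiss and Farhangi \cite[Section~2]{af} then
found a simpler one, which colors thin spherical shells alternately. The two
have a common plan. The pigeonhole principle in $\T^d$ produces a
subprogression with a short step, and a divisibility argument bounds this
step from below, so that the subprogression runs along a long line segment.
One then shows that every such segment passes through both colors, by counting
the possible sets of cells in \cite{alweiss} and by estimating the number of
shells crossed in \cite{af}. Finally, one checks that the step is too short to
jump over the relevant cells or shells.

The proof below needs no simultaneous approximation, no bounds on the step,
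and no geometry in $\T^d$. In their place it uses a convergent subsequence and
the equidistribution of a single rotation of the circle. It does keep one
device from \cite{alweiss}, which is to divide the $\alpha_j$ by a highly
divisible integer.

\section{Coloring and Proof Outline}

For $d=1$, the coloring of \cite{kra,sohail} records which half of the circle
contains $\alpha_1 n$. We also use the two halves of one circle, so we need a
way to combine $d$ points of $\T$ into one. Simply adding them fails, because
their motions can cancel. We therefore first apply maps that vanish outside
shorter and shorter arcs. Define $g_j\colon\T\to\T$ by
\begin{equation}\label{eq:g}
g_j(t)=
\begin{cases}
3^jt \bmod 1 & \text{if } 0\le t<3^{-j},\\
0 & \text{if } 3^{-j}\le t<1.
\end{cases}
\end{equation}
This map wraps the arc $[0,3^{-j}]$ once around the circle at constant speed,
starting and ending at $0$, so it is continuous. We color
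$(t_1,\ldots,t_d)\in\T^d$ by the half of the circle that contains
$g_1(t_1)+\cdots+g_d(t_d)$; see Figure~\ref{fig:coloring}.

\begin{figure}[!htbp]
\centering
\begin{tikzpicture}[x=0.28cm,y=0.28cm]
  \fill[red!40] (0,0) rectangle (18,18);
  \fill[blue!40] (3,18)--(3,2)--(6,1)--(18,1)--(18,2)--(6,2)--(6,18)--cycle;
  \fill[blue!40] (3,0)--(6,0)--(0,2)--(0,1)--cycle;
  \draw[dashed] (6,0)--(6,18);
  \draw[dashed] (0,2)--(18,2);
  \draw[thick] (0,0) rectangle (18,18);
  \node[below] at (6,0) {$t_1=1/3$};
  \node[left] at (0,2) {$t_2=1/9$};
\end{tikzpicture}
\caption{The coloring of $\T^2$.}
\label{fig:coloring}
\end{figure}

To see why this works, take an infinite progression in $\T^d$ each of whose
coordinates is equidistributed. The first term of the sum lies in any given
half-circle at least $\frac16$ of the time. The proportion of the time for
which some other term is nonzero is at most
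$\frac19+\cdots+\frac1{3^d}<\frac16$. So the sum itself enters the
half-circle, and both colors occur. Since this is a union bound, it does not
matter how the coordinates are correlated.

A coordinate can be far from equidistributed only if it has a short period.
In that case we make it constant by passing to a subprogression, discard it,
and try again. Hence the progression can be monochromatic only if all $d$
coordinates get discarded, which means that its difference has bounded order.
For large $d$, no $2$-coloring of $\T^d$ can exclude such progressions, by the
Hales--Jewett argument in \cite[Section~2]{alweiss}. Dividing the $\alpha_j$
by a common multiple of the possible orders makes them harmless.

\section{The Proof}

Let $\alpha_1,\ldots,\alpha_d\in\R$. Fix an integer $m>2(d+1)3^d$, and put
$M=m!$ and $\beta_j=\alpha_j/M^d$. With $g_j$ as in \eqref{eq:g}, color
$a\in\N$ red or blue according to whether
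\[
g_1(\beta_1a)+\cdots+g_d(\beta_da)\in\T
\]
lies in $[0,1/2)$ or in $[1/2,1)$.

We use one standard fact. If $x,v\in\T$ and $Mv\ne0$, then the set of $n\ge0$
for which $x+nv$ lies in a given arc of length $\ell$ has density within $1/m$
of $\ell$. For irrational $v$ the density is exactly $\ell$, by the
equidistribution theorem \cite{weyl}. For rational $v$ the sequence cycles
through $q>m$ equally spaced points, and the arc contains between $q\ell-1$
and $q\ell+1$ of them.

\begin{claim}
Let $J\subseteq\{1,\ldots,d\}$, and let $x_j,v_j\in\T$ for $j\in J$. If the
sequence
\[
\sum_{j\in J}g_j(x_j+nv_j),\qquad n=0,1,2,\ldots,
\]
avoids an open half-circle $U$, then $M^{|J|}v_j=0$ for all $j\in J$.
\end{claim}

\begin{proof}
We induct on $|J|$, the empty case being trivial. Suppose that $Mv_i=0$ for
some $i\in J$. When $n$ runs over the multiples of $M$, the $i$th term is
constant, so the sum of the other terms avoids a translate of $U$. We finish
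by applying the induction hypothesis to $J\setminus\{i\}$, with $Mv_j$ in
place of $v_j$.

Otherwise the fact above applies to every $j\in J$. Let $i=\min J$. The points
of $[0,3^{-i})$ that $g_i$ sends into $U$ form at most two arcs, of total
length $3^{-i}/2$. So the $i$th term lies in $U$ on a set of $n$ of density at
least $3^{-i}/2-2/m$. For $j>i$, the $j$th term vanishes outside a set of
density at most $3^{-j}+1/m$. Since
\[
\Bigl(\frac{3^{-i}}2-\frac2m\Bigr)-\sum_{j=i+1}^d\Bigl(3^{-j}+\frac1m\Bigr)
\ \ge\ \frac{3^{-d}}2-\frac{d+1}m\ >\ 0,
\]
there is an $n$ at which the $i$th term lies in $U$ and all the others vanish.
This is a contradiction.
\end{proof}

Now let $S$ be $2$-large, and for each $k$ choose a monochromatic progression
$a_k,a_k+s_k,\ldots,a_k+ks_k$ with $s_k\in S$. Along a subsequence of $k$,
these progressions all have the same color, and $\beta_ja_k\to x_j$ and
$\beta_js_k\to v_j$ in $\T$ for every $j$. By continuity, for each $n\ge0$ the
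point
\[
\sum_{j=1}^d g_j(x_j+nv_j)=\lim_k\sum_{j=1}^d g_j\bigl(\beta_j(a_k+ns_k)\bigr)
\]
lies in the closure of the half-circle of that color. The Claim therefore
gives $M^dv_j=0$ for all $j$. Thus $\alpha_js_k=M^d\beta_js_k\to0$ in $\T$
along the subsequence, for all $j$ at once. This proves
Theorem~\ref{thm:clean}, and with it Theorem~\ref{thm:main}. \qed

\section{Further Directions}

Our coloring does not depend on $\eps$. Moreover, the last paragraph of the
proof is unchanged if the $\alpha_j$ are allowed to vary with $k$. So the
length of a monochromatic progression whose difference satisfies
$\max_j\|\alpha_js\|>\eps$ is bounded in terms of $d$ and $\eps$ alone.
Because we pass to a limit, we do not obtain a numerical bound. The earlier
proofs give bounds that are doubly exponential in $d$, and \cite{af} asks for
the best possible one.

Alweiss and Farhangi \cite{af} go well beyond Theorem~\ref{thm:main}. They
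show that $2$-large sets are sets of nil-Bohr recurrence, and they disprove
the conjecture of \cite{bgl} that all $2$-large sets are large. It would be
interesting to know whether maps with rapidly shrinking supports can replace
the shells in the nil-Bohr theorem too.

\section{Acknowledgments}

The half-circle coloring is from \cite{kra,sohail}, and the division by a
factorial is from \cite{alweiss}. The shell coloring of \cite{af} can also be
read as the half-circle coloring of a sum of functions of one variable, namely
large multiples of $\|t_j\|^2$. Passing from long progressions to an infinite
orbit is the usual compactness argument of topological dynamics, and removing
a periodic coordinate by passing to a subprogression is routine in
equidistribution theory. What this note adds is the choice of the maps $g_j$
and the union bound that it permits.

\begin{thebibliography}{9}

\bibitem{alweiss}
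R.~Alweiss,
\emph{$2$-large sets are sets of Bohr recurrence},
Preprint (2025). \arxiv{2512.01997}.

\bibitem{af}
R.~Alweiss and S.~Farhangi,
\emph{$2$-large sets and nil-Bohr recurrence: a disproof of the $2$-large is
large conjecture},
Preprint (2026). \arxiv{2610.16605}.

\bibitem{bgl}
T.~C.~Brown, R.~L.~Graham and B.~M.~Landman,
\emph{On the set of common differences in van der Waerden's theorem on
arithmetic progressions},
Canad. Math. Bull. \textbf{42} (1999), no.~1, 25--36.

\bibitem{sohail}
S.~Farhangi and J.~Grytczuk,
\emph{Distance graphs and arithmetic progressions},
Integers \textbf{21A} (2021), Paper No.~A11, 6~pp.

\bibitem{kra}
B.~Host, B.~Kra and A.~Maass,
\emph{Variations on topological recurrence},
Monatsh. Math. \textbf{179} (2016), no.~1, 57--89. \arxiv{1408.2728}.

\bibitem{vdw}
B.~L.~van der Waerden,
\emph{Beweis einer Baudetschen Vermutung},
Nieuw Arch. Wisk. (2) \textbf{15} (1927), 212--216.

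\bibitem{weyl}
H.~Weyl,
\emph{\"Uber die Gleichverteilung von Zahlen mod. Eins},
Math. Ann. \textbf{77} (1916), 313--352.

\end{thebibliography}
\end{document}
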